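# Weak-strong uniqueness at infinity in time for the Maxwell-Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dispersive solution of the Maxwell-Schrödinger system in space dimension 3 is shown to be determined by its asymptotic behaviour within a large class of weak solutions. If the competing solution has one Galilean derivative growing like $t^\gamma$, $\gamma<1/2$, in a weighted $L^2$ norm, it suffices that the difference of the Schrödinger functions tend to zero in $L^2$, with no rate. If that difference is $O(t^{-\lambda})$ in $H^1$ for some $\lambda>1/4$, no weighted assumption on the competing solution is needed. Neither smallness nor an energy inequality is assumed. This extends a theorem of Ginibre and Velo, which requires three weights on both solutions and a rate faster than $t^{-1}$.

MS Classification: Primary 35P25. Secondary 35A02, 35B40, 35Q40.

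Key words: Long range scattering, weak-strong uniqueness, Maxwell-Schrödinger system.

## 1. Introduction

This paper is concerned with the uniqueness part of the theory of scattering for the Maxwell-Schrödinger (MS) system in $\mathbb R^{3+1}$. In the Coulomb gauge $\nabla\cdot A=0$, the equations for the wave function $u$ and the vector potential $A$ are
$$i\partial_tu=-\tfrac12\Delta_Au+g(u)u,\qquad g(u)=(4\pi|x|)^{-1}*|u|^2,\tag{1.1}$$
$$\Box A=P\,\mathrm{Im}\,\bar u\nabla_Au.\tag{1.2}$$
Here $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A^2$, and $P$ is the orthogonal projection onto divergence free fields.

For finite initial time, global weak solutions were obtained in [7], global regular solutions in [10], and well-posedness in the energy space, for limits of regular solutions, in [1].

At infinity the interaction has long range, and the asymptotic form of $u$ carries a logarithmic phase. Solutions with prescribed asymptotics were constructed for small data in [16, 14], and for large data by Ginibre and Velo [2, 4]. The Lorenz gauge is treated in [9]. The modified wave operators so obtained are intrinsic only to the extent that the asymptotics single out one solution.

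The best result known to us on that question is due to Ginibre and Velo [3]. Let $I=[T,\infty)$ with $T\ge1$, and set
$$\omega=(-\Delta)^{1/2},\quad K(\tau)=\omega^{-1}\sin\omega\tau,\quad \tilde u(t)=e^{-it\Delta/2}u(t),\quad \langle\cdot\rangle=(1+|\cdot|^2)^{1/2}.$$
We write $\|\cdot\|_r$ for the $L^r(\mathbb R^3)$ norm, $\partial=(\partial_t,\nabla)$, and we take $\dot H^1\subset L^6$. In [3], (1.2) is written as
$$A(t)=A_0(t)+\int_t^\infty K(s-t)P\,\mathrm{Im}(\bar u\nabla_Au)(s)\,ds,\tag{1.3}$$
where $A_0$ is a divergence free solution of $\Box A_0=0$. The functions $A_0$, $x\cdot A_0$, their gradients and $(t\partial_t+x\cdot\nabla)A_0$ are assumed to be $O(t^{-1})$ in $L^\infty$. One considers solutions with $A-A_0\in L^\infty_{loc}(I,\dot H^1)$ and
$$\|\langle x\rangle^3\tilde u\|_2+\|\langle x\rangle^2\nabla\tilde u\|_2\le CL(t),\qquad \|\nabla(A-A_0)\|_2\le Ct^{-1/2}L(t)^2,\tag{1.4}$$
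where $L(t)=(1+\ln t)^\alpha$. By Proposition 1.1 of [3], two such solutions coincide if $\|\langle x/t\rangle(u_1-u_2)\|_2=O(t^{-1-\varepsilon})$ for some $\varepsilon>0$.

We remove the rate, and we relax the assumptions on both solutions. By a *weak solution* in $I$ we mean a distributional solution of (1.1), (1.2) with $A$ real and
$$u\in C(I,L^2)\cap L^\infty_{loc}(I,H^1),\qquad A\in L^\infty(I,L^6+L^\infty),\qquad \nabla\cdot A=0.$$
Estimates are understood for almost every $t\in I$, and suprema are essential suprema. Our main result is the following.

**Proposition 1.1.** *Let $0\le\mu\le\gamma$. Let $(u_1,A_1)$ be a weak solution in $I$ satisfying*
$$\|\langle x/t\rangle u\|_\infty+\|\nabla_Au\|_\infty\le Ct^{\mu-3/2},\tag{1.5}$$
$$\|\langle x/t\rangle(x+it\nabla_A)u\|_2\le Ct^\gamma.\tag{1.6}$$
*Let $(u_2,A_2)$ be a weak solution in $I$ such that $a=A_2-A_1$ satisfies*
$$a\in L^\infty(I,\dot H^1),\qquad \partial_ta\in L^\infty(I,L^2),\qquad \lim_{t\to\infty}\|\partial a(t)\|_2=0.\tag{1.7}$$
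*Assume one of the following.*

*(a) $\gamma+\mu<1/2$, the solution $(u_2,A_2)$ satisfies (1.6), and*
$$\liminf_{t\to\infty}\|(u_2-u_1)(t)\|_2=0.\tag{1.8}$$

*(b) $\gamma+4\mu<1/2$, and for some $\lambda>1/4+2\mu$,*
$$\|(u_2-u_1)(t)\|_{H^1}\le Ct^{-\lambda}.\tag{1.9}$$

*Then $(u_1,A_1)=(u_2,A_2)$ in $I$.*

In the setting of [3] this gives the next statement, which contains the main theorem of that paper.

**Proposition 1.2.** *Let $0\le\theta<1/8$, and let $A_0$ be a divergence free solution of $\Box A_0=0$ with $t\|A_0\|_\infty+\|\nabla A_0\|_\infty\le C$. Every solution of (1.1), (1.3) in the class (1.4) with $L(t)=t^\theta$ is a weak solution. It satisfies (1.5), (1.6) with $\mu=\theta$, $\gamma=3\theta$, and $A-A_0$ satisfies (1.7). In particular, two such solutions which satisfy (1.8) coincide.*

**Remark 1.1.** For the solutions constructed in [2], $\mu$ and $\gamma$ can be taken arbitrarily small. The competing solution is then allowed any $\gamma<1/2$ in (a) and any $\lambda>1/4$ in (b). See Proposition 4.1.

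**Remark 1.2.** We do not claim that these exponents are optimal. We do not know whether the weighted bound on $u_2$ and the rate can be dropped simultaneously.

The proof estimates $u_2-u_1$ directly in $L^2$, without separating phase and amplitude. Several ingredients come from earlier work. The use of local charge conservation to gain time decay goes back to the treatment of Hartree equations in [11, 6], where uniqueness holds without a rate in weighted spaces. That method was extended in [5] to the Wave-Schrödinger system with vanishing wave data. For a recent uniqueness result in an $L^2$ class for the long range nonlinear Schrödinger equation, see [13]. The extraction of $(x/t)|u|^2$ from the current, the commutation of $x$ with $K$ modulo gradients, and the splitting at length $t^{1/2}$ are adapted from [2, 3].

Since $u_2$ is rough, the difference of the currents has a Lipschitz bound only in $L^1$. We handle it by an endpoint wave estimate with logarithmic loss and an argument of Yudovich type [17]. Joly, Métivier and Rauch [8] used this combination for another Maxwell system. The term $|a|^2u_1$ is removed by a correction of the $L^2$ norm, in the spirit of normal forms [12].

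Section 2 contains the equations for the differences, and Section 3 the linear estimates. Section 4 contains the proofs of the two propositions and the application to the solutions of [2].

## 2. The auxiliary system

Let $(u_i,A_i)$ be as in Proposition 1.1. We put
$$v=x/t,\qquad p_i=-i\nabla_{A_i},\qquad \Pi_i=p_i-v,$$
so that (1.6) reads $\|\langle v\rangle\Pi_iu_i\|_2\le Ct^{\gamma-1}$. The difference variables are $a$ and
$$w=u_2-u_1,\qquad m=2\,\mathrm{Re}\,\bar u_1w,\qquad n=\mathrm{Im}\,\bar u_1w,\qquad q=|w|^2,$$
$$\rho=|u_2|^2-|u_1|^2=m+q,\qquad V=\omega^{-2}\rho,\qquad J=\mathrm{Re}\,(\bar u_2p_2u_2-\bar u_1p_1u_1).$$
Thus $\Box a=PJ$ and $\partial_t\rho+\nabla\cdot J=0$. Local charge identities are valid for weak solutions, since $u\in L^\infty_{loc}(I,H^1)$ and $\partial_tu\in L^\infty_{loc}(I,H^{-1})$. In particular $\|u_i\|_2$ is constant.

From $p_2=p_1-a$ and $\nabla\cdot a=0$ we get
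$$i\partial_tw=\big(\tfrac12p_2^2+g(u_2)\big)w+Q+\tfrac12|a|^2u_1,\qquad Q=Vu_1-a\cdot p_1u_1.$$
With $J_w=\mathrm{Re}\,\bar wp_2w$ and $j_w=J_w-vq=\mathrm{Re}\,\bar w\Pi_2w$, this implies
$$\partial_tq+\nabla\cdot(vq+j_w)=2\,\mathrm{Im}\,\bar wQ-|a|^2n.\tag{2.1}$$
We also record that
$$\Pi_2w=\Pi_2u_2-\Pi_1u_1+au_1,\qquad \nabla q=-2\,\mathrm{Im}\,\bar w\Pi_2w.\tag{2.2}$$

The product rule gives
$$\nabla n=\mathrm{Re}\,(\bar u_1p_1w-\bar wp_1u_1),\qquad \nabla m=-2\,\mathrm{Im}\,(\bar u_1p_1w+\bar wp_1u_1).\tag{2.3}$$
Define
$$k_0=2\,\mathrm{Re}\,\bar w\Pi_1u_1-a|u_1|^2,\qquad k_1=k_0-am,$$
$$F=vm+k_1=2\,\mathrm{Re}\,\bar wp_1u_1-a|u_1|^2-am.\tag{2.4}$$
Expanding $J$ and using the first identity in (2.3), we find
$$J=F+J_w+\nabla n=v\rho+k_1+j_w+\nabla n.\tag{2.5}$$
Together with (2.1), this yields
$$\partial_t\rho+\nabla\cdot(v\rho+k_1+j_w+\nabla n)=0,\tag{2.6}$$
$$\partial_tm+\nabla\cdot F+\Delta n=|a|^2n-2\,\mathrm{Im}\,\bar wQ.\tag{2.7}$$
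By the second identity in (2.3), the last equation can also be written as
$$\partial_tm+\nabla\cdot(vm+k_0+\nabla n)=G_0,\qquad G_0=(|a|^2+2V)n-2a\cdot\mathrm{Im}\,\bar u_1p_1w.\tag{2.8}$$

## 3. Notation and preliminary estimates

For $1\le R\le\infty$ we use the weights
$$W=\langle v/R\rangle^{-1},\qquad Z=\langle v\rangle W.$$
A weight multiplying a function at time $s$ is evaluated at $v=x/s$. Both weights are annihilated by $\partial_t+v\cdot\nabla$, and
$$|\nabla_vW|\le W/R,\qquad |v\cdot\nabla_vW|\le W,\qquad 1\le Z\le R,\qquad |\nabla_vZ|\le1.\tag{3.1}$$
In particular,
$$Z(v)\le(1+|v-v'|)Z(v').\tag{3.2}$$
Constants $C$ may depend on the solutions and on the exponents. They never depend on $R$ or on the parameter $\Lambda\ge1$ introduced below.

Let $\Phi=\langle v\rangle|u_1|+|p_1u_1|$. For finite $R$, charge conservation and (3.1) give
$$\big|\partial_t\|Zu_1\|_2\big|\le t^{-1}\|\Pi_1u_1\|_2\le Ct^{\gamma-2}.$$
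By (1.6), $xu_1(t)\in L^2$ for almost every $t$. Integrating from one such time and letting $R\to\infty$, we see that $\|\langle v\rangle u_1\|_2$ is bounded. Hence
$$\|\Phi\|_2\le C,\qquad \|\Phi\|_3\le Ct^{\mu/3-1/2},\qquad \|\Phi\|_\infty\le Ct^{\mu-3/2}.\tag{3.3}$$
The norms $\|u_i\|_6$ are bounded, by $|\nabla|u_i||\le|\Pi_iu_i|$ and, for $u_2$ in case (b), by (1.9). So is $\|a\|_6$. By Hölder's inequality, $\rho$, $q$ and $k_1$ are bounded in $L^{6/5}$, as are $j_w$ in case (a) and $J_w$ in case (b).

For any decomposition $\rho=\sigma+\nabla\cdot h$, the Coulomb term satisfies
$$t\|V\Phi\|_2\le Ct^\mu\big(\|\sigma\|_1+t^{1/2}\|h\|_2\big).\tag{3.4}$$
Indeed, splitting at $|x-x'|=t$ gives $\||\cdot-x'|^{-1}\Phi\|_2\le Ct^{\mu-1}$ uniformly in $x'$, which bounds the contribution of $\sigma$. For $h$ we use $\|\omega^{-2}\nabla\cdot h\|_6\le C\|h\|_2$ and (3.3).

Recall that for $\tau>0$, $K(\tau)$ is convolution with a positive measure on the sphere of radius $\tau$. The next lemma is a dual form of the logarithmic endpoint Strichartz estimate (compare [8]).

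**Lemma 3.1.** *Let $0<\delta\le1$, $t\ge1$, $\Lambda\ge1$, and let $\|\psi(s)\|_{6/5}\le M$ for $s\ge t$. Then*
$$\Big\|\int_t^\infty K(s-t)|\psi(s)|\,ds\Big\|_2^2\le C_\delta\Big\{\Lambda\int_t^\infty s^\delta\|\psi(s)\|_1^2\,ds+M^2e^{-\Lambda}t^{-2}\Big\}.$$

**Proof.** Since $K(\tau)K(\tau')=\frac12\int_{|\tau-\tau'|}^{\tau+\tau'}K(r)\,dr$, the convolution kernel of this product is nonnegative, bounded by $(8\pi|x|)^{-1}$, and supported in $|x|\ge|\tau-\tau'|$. With the Hardy-Littlewood-Sobolev inequality, this gives
$$\big(K(s-t)|\psi(s)|,\,K(s'-t)|\psi(s')|\big)_{L^2}\le C\min\Big\{M^2,\ \frac{\|\psi(s)\|_1\|\psi(s')\|_1}{|s-s'|}\Big\}.$$
Let $t_j=2^jt$, $j\ge0$, and let $X_j$ be the $L^2$ norm of the integral over $[t_j,2t_j]$. We use the first bound when $|s-s'|\le e^{-\Lambda}t_j^{-4}$, and the second bound with Schur's test otherwise. Then
$$X_j^2\le CM^2e^{-\Lambda}t_j^{-3}+C(\Lambda+5\ln t_j)\int_{t_j}^{2t_j}\|\psi\|_1^2\,ds.$$
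The result follows from $(\sum X_j)^2\le C_\delta\sum t_j^{\delta/2}X_j^2$. ∎

**Lemma 3.2.** *Suppose that $PJ=P(vD+k)$, where $\langle x\rangle D\in L^\infty_{loc}(I,L^{6/5})$ and*
$$D=\sigma+\nabla\cdot h,\qquad \|Z\sigma\|_{6/5}+\|k\|_{6/5}\le M.$$
*Let either $\kappa=0$ and $1\le R\le\infty$, or $\kappa=R=1$. Then for $0<\delta\le1$ and $\Lambda\ge1$,*
$$\begin{aligned}\|Wa(t)\|_2^2\le C\Big\{&\Lambda\int_t^\infty s^\delta\big((t/s)^{2\kappa}\|Z\sigma\|_1^2+\|k\|_1^2\big)ds\\&+\Big(\int_t^\infty(t/s)^\kappa\|Zh\|_2\,ds\Big)^2+M^2e^{-\Lambda}t^{-2}\Big\}.\end{aligned}\tag{3.5}$$

**Proof.** By Duhamel's formula and (1.7),
$$a(t)=\lim_{t'\to\infty}\int_t^{t'}K(s-t)PJ(s)\,ds\quad\text{in }L^6.\tag{3.6}$$
By Fatou's lemma it suffices to bound the truncated integrals. The commutator $[x,K(\tau)]$ is a Fourier multiplier with symbol parallel to $\xi$, so that $P[x,K(\tau)]=0$. The truncated integral therefore equals
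$$P\int_t^{t'}\Big\{\frac xs\,K(s-t)D(s)+K(s-t)k(s)\Big\}ds.$$
All terms are in $L^2$, because $K(\tau)$ and $[x,K(\tau)]$ map $L^{6/5}\subset\dot H^{-1}$ into $L^2$.

Riesz transforms are bounded on $L^2$ with any Muckenhoupt $A_2$ weight [15, Chapter V], and $\langle x\rangle^{-2}$ is such a weight in $\mathbb R^3$. By dilation, $\|WP\psi\|_2\le C\|W\psi\|_2$ uniformly in $R$ and $t$. We may thus omit $P$.

For $s\ge t$ and both choices of $(\kappa,R)$,
$$W(x/t)\,|x|/s\le(t/s)^\kappa Z(x/s).$$
By (3.2), $Z(x/s)\le2Z(x'/s)$ when $|x-x'|\le s$. The contributions of $\sigma$ and $k$ are therefore bounded by Lemma 3.1 with $\psi=(t/s)^\kappa Z|\sigma|+|k|$.

The operator $K(s-t)\nabla$ has norm at most 1 in $L^2$ and enlarges supports by at most $s$. Cutting $h$ into cubes of side $s$ and using (3.2), we obtain
$$\|Z(x/s)K(s-t)\nabla\cdot h(s)\|_2\le C\|Zh(s)\|_2.$$
This gives the remaining term. ∎

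We next construct the decompositions needed in Lemma 3.2. Fix a smooth $\chi\ge0$ of integral 1, supported in the unit ball, and let $\chi_\ell=\ell^{-3}\chi(\cdot/\ell)$ with $1\le\ell\le t$. We have
$$\psi-\chi_\ell*\psi=\nabla\cdot S_\ell\psi,\qquad S_\ell\psi(x)=\int_0^1d\tau\int x'\chi_\ell(x')\psi(x-\tau x')\,dx'.$$
By (3.2) this implies
$$\|ZS_\ell\psi\|_2\le C\ell\|Z\psi\|_2,\qquad \|Z(\psi-\chi_\ell*\psi)\|_1\le C\ell\|Z\nabla\psi\|_1.\tag{3.7}$$
The regularized part is controlled by transport from infinity.

**Lemma 3.3.** *Let $D\in C(I,L^1)$ satisfy $\liminf_{t\to\infty}\|D\|_1=0$ and*
$$\partial_tD+\nabla\cdot(vD+k+\nabla n)=G.$$
*Let $1\le\ell\le t$, and suppose that the integrals below are finite. Then $\chi_\ell*D(t)=\sigma_0+\nabla\cdot h_0$, where*
$$\|Z\sigma_0\|_1+\|Z\sigma_0\|_{6/5}\le C\int_t^\infty\Big(\frac t{s\ell}\|Zk\|_1+\|ZG\|_1\Big)ds,$$
$$\|Zh_0\|_2\le C\ell^{-1}\int_t^\infty(t/s)^{1/2}\|Zn\|_2\,ds.$$

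**Proof.** For fixed $(t,x)$, we test the equation against $(s,x')\mapsto\chi_\ell(x-tx'/s)$, which is annihilated by $\partial_s+(x'/s)\cdot\nabla_{x'}$. We integrate from $t$ to infinity along a sequence on which $\|D\|_1\to0$. This gives the decomposition with
$$\sigma_0(x)=\int_t^\infty ds\int\Big\{\frac ts(\nabla\chi_\ell)(x-tx'/s)\cdot k(s,x')-\chi_\ell(x-tx'/s)G(s,x')\Big\}dx',$$
$$h_0(x)=\int_t^\infty ds\,(t/s)^2\int(\nabla\chi_\ell)(x-tx'/s)\,n(s,x')\,dx'.$$
On the supports we have $|x/t-x'/s|\le1$, so that $Z(x/t)\le2Z(x'/s)$. Minkowski's inequality and $\ell\ge1$ give the bounds on $\sigma_0$. Young's inequality gives the bound on $h_0$, the dilation in $x'$ contributing a factor $(s/t)^{3/2}$. ∎

## 4. Uniqueness

We take $R<\infty$ in case (a) and $R=\infty$ in case (b). Note that (1.8) holds in both cases. Define
$$y=\|Ww\|_2,\qquad b=t\|Wa\Phi\|_2,\qquad f=y+b,$$
$$z=t^{\mu-1/2}\|Wa\|_2,\qquad c=t\|V\Phi\|_2.$$
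Then $y\le C$ and $b\le Cz$. Since $Z=\langle v\rangle W$, Hölder's inequality gives
$$\|Zm\|_2+\|Zn\|_2\le Ct^{\mu-3/2}y,\qquad \|Zk_0\|_1+\|Zk_1\|_1\le Ct^{\gamma-1}f.\tag{4.1}$$

Two lemmas precede the proof of Proposition 1.1. The first one estimates $w$ in terms of the potentials. It involves only a weighted $L^2$ norm of $a$, in spite of the term $|a|^2n$ in (2.1).

**Lemma 4.1.** *Under the assumptions of Proposition 1.1,*
$$y(t)\le C\Big\{\sup_{s\ge t}z(s)+\int_t^\infty\big(z(s)+c(s)\big)\frac{ds}s+R^{-1}t^{\gamma-1}\Big\}.\tag{4.2}$$

**Proof.** Let $X(t)$ be the quantity in braces. It is nonincreasing, and we work on a half line where it is finite. Define
$$\Theta=(1-\Delta)^{-1}\big(W^2|a|^2\big).$$
Let $\Gamma(x)=\langle x\rangle^2|x|^{-1}e^{-|x|}$. Then $\Gamma\in L^r$ for $1\le r<3$, and $\Gamma\le C|x|^{-1}$. We have $|\partial W|\le CW$ and $W(x'/t)\le C\langle x-x'\rangle W(x/t)$. Hence, for $j=1,2$,
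$$W^{-j}\big(\Theta+|\partial\Theta|\big)\le C\,\Gamma*\big(W^{2-j}|a|(|a|+|\partial a|)\big).$$
For $j=2$ we use $\|\Gamma*|a|^2\|_\infty\le\|\Gamma\|_{3/2}\|a\|_6^2$ and Hardy's inequality, which gives $\|\Gamma*(|a||\partial a|)\|_\infty\le C\|\partial a\|_2^2$. For $j=1$ we use Young's inequality together with
$$\big\|W|a|^2\big\|_{3/2}+\big\|W|a||\partial a|\big\|_1\le C\|Wa\|_2.$$
The term containing $\partial a$ is absent from the bound on $\Theta$ itself. We obtain
$$\Theta+|\partial\Theta|\le CW^2,\tag{4.3}$$
$$\|W^{-1}\Theta\|_2+\|W^{-1}\Theta\|_6+\|W^{-1}\partial\Theta\|_2\le C\|Wa\|_2.\tag{4.4}$$

Locally in time, $\Theta$ is bounded in $H^1$ and $\partial_t\Theta$ in $L^2$. By (2.3), $m$ and $n$ are locally bounded in $H^1$. Moreover $F$ is locally bounded in $L^2$ and the right hand side of (2.7) in $L^{6/5}$, so that $\partial_tm$ is locally bounded in $H^{-1}$. We may therefore test (2.7) against $\Theta$. We add (2.1) tested against $W^2$. Since $-\Delta\Theta=W^2|a|^2-\Theta$, the terms $W^2|a|^2n$ cancel, and
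$$\begin{aligned}\frac d{dt}\Big(y^2+\int\Theta m\Big)=\int\Big\{&j_w\cdot\nabla W^2+2(W^2-\Theta)\,\mathrm{Im}\,\bar wQ\\&+\Theta(|a|^2-1)n+m\,\partial_t\Theta+F\cdot\nabla\Theta\Big\}.\end{aligned}\tag{4.5}$$

The first term vanishes in case (b). In case (a), by (2.2) and (3.1), it is at most $C(Rt)^{-1}y\,(t^{\gamma-1}+t^{-1}z)$. By (4.3), the second term is at most $Ct^{-1}y(z+c)$.

For the other terms we use $\|\Phi\|_\infty\|Wa\|_2\le Ct^{-1}z$ and
$$|m|+|n|+|\bar wp_1u_1|\le C\Phi|w|.$$
By (4.4), the integrals of $\Theta n$, of $m\,\partial_t\Theta$ and of $\mathrm{Re}(\bar wp_1u_1)\cdot\nabla\Theta$ are $O(t^{-1}yz)$. So is the correction $\int\Theta m$ itself. Finally,
$$\int\Theta|a|^2|n|\le\|W^{-1}\Theta\|_6\|a\|_6^2\|Wn\|_2\le Ct^{-1}yz,$$
$$\int|\nabla\Theta||a||m|\le C\|Wa\|_2\|Wm\|_2\le Ct^{-1}yz,$$
$$\int|\nabla\Theta||a||u_1|^2\le\|W^{-1}\nabla\Theta\|_2\|Wa\|_2\|\Phi\|_\infty^2\le Ct^{-2}z^2.$$
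The right hand side of (4.5) is thus bounded in modulus by
$$Ct^{-1}y\,(z+c+R^{-1}t^{\gamma-1})+Ct^{-2}z^2.$$

By (4.3), $|\int\Theta m|\le C\|w\|_2$. By (1.8), the differentiated quantity in (4.5) therefore tends to zero along a sequence of times. Integrating up to those times and setting $Y(t)=\sup_{s\ge t}y(s)$, we get $Y^2\le C(XY+X^2)$. This proves (4.2). ∎

**Lemma 4.2.** *Let $D,\sigma,h,k,M$ be as in Lemma 3.2, and let $0<\delta\le1$. Suppose that for a bounded nonincreasing function $N\ge0$,*
$$\|Z\sigma\|_1+\|k\|_1+\|\rho-D\|_1+t^{1/2}\|Zh\|_2\le Ct^{-1/2-\mu-\delta}N(t).\tag{4.6}$$
*Then for every $\Lambda\ge1$,*
$$\sup_{s\ge t}sf(s)^2\le C\Big\{\Lambda\int_t^\infty s^{-1-\delta}N(s)^2\,ds+M^2e^{-\Lambda}+R^{-2}\Big\}.\tag{4.7}$$

**Proof.** Let $B(t)^2$ be the quantity in braces. Then $B$ is nonincreasing, and $\int_t^\infty s^{-1-\delta}N\,ds\le CB(t)$ by the Cauchy-Schwarz inequality. Lemma 3.2 with $\kappa=0$ gives $z\le Ct^{-1/2}B$. From (3.4) we get $c\le Ct^{-1/2-\delta}N$, so that $\int_t^\infty c\,ds/s\le Ct^{-1/2}B$. Lemma 4.1 and $\gamma<1/2$ then give $y\le Ct^{-1/2}B$. Since $b\le Cz$, (4.7) follows. ∎

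**Proof of Proposition 1.1.** In each case we first derive some decay of $f$ and then apply Lemma 4.2. The last step is common to both cases.

*Case (a).* Define $\delta>0$ by $\gamma+\mu=1/2-2\delta$.

We begin with a crude bound for $R=1$. Write $J=v\rho+k'$, with $k'=\mathrm{Re}\,(\bar u_2\Pi_2u_2-\bar u_1\Pi_1u_1)$. Then $\|k'\|_1+\|k'\|_{6/5}\le Ct^{\gamma-1}$, and $v\rho=J-k'$ is locally bounded in $L^{6/5}$. We apply Lemma 3.2 with $D=\sigma=\rho$, $h=0$ and $\kappa=\Lambda=1$. Since $2\gamma+\delta<1$, it gives $\|Wa\|_2^2\le Ct^{1+\delta}$. Hence
$$f\le Ct^{\mu+\delta}\qquad(R=1).\tag{4.8}$$

We next introduce a finer decomposition. By (2.5), $PJ=P(v\rho+k)$ with $k=k_1+j_w$. From (2.2), (4.1), and (1.6) for both solutions, we get for every $R$
$$\|Zk\|_1+\|Z\nabla q\|_1\le Ct^{\gamma-1}f.\tag{4.9}$$
Let $-1/2\le\nu\le\mu+\delta$, so that $\gamma+\nu\le1/2-\delta$, and suppose that
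$$N(t)=\sup_{s\ge t}s^{-\nu}f(s)$$
is bounded. We apply Lemma 3.3 to (2.6) with $\ell=t^{1/2}$. Then $\rho=\sigma+\nabla\cdot h$, where
$$\sigma=\sigma_0+q-\chi_\ell*q,\qquad h=h_0+S_\ell m.$$
These functions depend neither on $R$ nor on $\nu$. Lemma 3.3, (3.7), (4.1) and (4.9) give
$$\|Z\sigma\|_1\le C\big(\ell^{-1}t^{\gamma}+\ell\,t^{\gamma-1}\big)t^\nu N(t),$$
$$\|Zh\|_2\le C\big(\ell^{-1}t^{\mu-1/2}+\ell\,t^{\mu-3/2}\big)t^\nu N(t).$$
Since $\mu\le\gamma$, we conclude that
$$\|Z\sigma\|_1+t^{1/2}\|k\|_1+t^{1/2}\|Zh\|_2\le Ct^{\gamma+\nu-1/2}N(t).\tag{4.10}$$
By (4.8) we may take $R=1$ and $\nu=\mu+\delta$, and Lemma 3.3 then also shows that $\|\sigma_0\|_{6/5}\le C$. Thus $\|\sigma\|_{6/5}\le C$, and Lemma 3.2 applies for every $R$ with $M=CR$.

We now improve (4.8). Let $R=1$, and assume $f\le Ct^\nu$ with $\nu$ in the above range. Insert (4.10) into (3.5) with $\kappa=\Lambda=1$. All integrals converge because $\gamma+\nu\le1/2-\delta$, and we get $\|Wa\|_2^2\le Ct^{2\gamma+2\nu+\delta}$. Together with (3.4), this yields
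$$z+c\le Ct^{\nu-\delta}.$$
If $\nu\ge\delta$, then $y\le C\le Ct^{\nu-\delta}$. If $\nu<\delta$, Lemma 4.1 gives $y\le C(t^{\nu-\delta}+t^{\gamma-1})$. In both cases $\nu$ can be replaced by $\max(\nu-\delta,-1/2)$. After finitely many steps,
$$f\le Ct^{-1/2}\qquad(R=1).\tag{4.11}$$

Finally, let $N_R(t)=\sup_{s\ge t}s^{1/2}f(s)$, with $f$ computed for the parameter $R$. Comparing the weights gives $N_1\le N_R\le RN_1$, so that $N_R$ is bounded by (4.11). Estimate (4.10) with $\nu=-1/2$ implies (4.6) with $D=\rho$, with a constant independent of $R$. We choose $R=e^{\Lambda/4}$. Lemma 4.2 then shows that $N=N_R$ satisfies
$$N(t)^2\le C\Lambda\int_t^\infty s^{-1-\delta}N(s)^2\,ds+Ce^{-\Lambda/2}.\tag{4.12}$$

*Case (b).* Here $W=1$ and $Z=\langle v\rangle$. Since $\gamma+4\mu<1/2$, we may decrease $\lambda$ so that $\gamma+2\lambda\le1$, while keeping $\delta=\lambda-1/4-2\mu>0$. In particular $\lambda\le1/2$. From (1.9) and $A_i\in L^\infty(I,L^6+L^\infty)$ we get
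$$\|p_iw\|_2+\|aw\|_2\le Ct^{-\lambda},\qquad \|q\|_1+\|J_w\|_1\le Ct^{-\lambda}y.\tag{4.13}$$

We first insert $PJ=PF+PJ_w$ into (3.6). By (2.4), (3.3) and (4.13),
$$\|F\|_2\le Ct^{\mu-3/2}\big(t^{-\lambda}+t^{\mu/3-1/2}\big)\le Ct^{4\mu/3-3/2-\lambda}.$$
Since $\|K(\tau)PF\|_6\le C\|F\|_2$, the contribution of $F$ to $a$ is $O(t^{4\mu/3-1/2-\lambda})$ in $L^6$. That of $J_w$ is bounded in $L^2$ by Lemma 3.1, because $\|J_w\|_1\le Ct^{-2\lambda}$ and $4\lambda-\delta>1$. By (3.3),
$$b\le C\big(t^{5\mu/3-\lambda}+t^{\mu-1/2}\big)\le Ct^{-1/4}.$$
Therefore $N(t)=\sup_{s\ge t}s^{1/4}f(s)$ is bounded.

Next, (3.4) with $h=0$ gives $c\le Ct^\mu\|\rho\|_1\le Ct^\mu y$. By (4.13), the source in (2.8) satisfies
$$\|ZG_0\|_1\le Ct^{-1-\lambda}(b+c)\le Ct^{\mu-1-\lambda}f.$$
We apply Lemma 3.3 to (2.8) with $\ell=t^{1-\lambda}$. Then $m=\sigma+\nabla\cdot h$, with $\sigma=\sigma_0$ and $h=h_0+S_\ell m$. By (4.1) and (3.7),
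$$\|Z\sigma\|_1+\|Z\sigma\|_{6/5}\le C\big(t^{\gamma+\lambda-1}+t^{\mu-\lambda}\big)t^{-1/4}N(t),$$
$$t^{1/2}\|Zh\|_2\le C\big(t^{\mu+\lambda-1}+t^{\mu-\lambda}\big)t^{-1/4}N(t).$$
Moreover $PJ=P(vm+k)$ with $k=k_1+J_w$, and
$$\|k\|_1+\|\rho-m\|_1\le C\big(t^{\gamma-1}+t^{-\lambda}\big)t^{-1/4}N(t).$$
As $\gamma+2\lambda\le1$, each of these right hand sides is at most
$$Ct^{\mu-\lambda-1/4}N(t)=Ct^{-1/2-\mu-\delta}N(t).$$
Also $\|\langle v\rangle m\|_{6/5}\le2\|\Phi\|_3\|w\|_2\le C$. Lemma 4.2 thus applies with $D=m$, $M=C$ and $R=\infty$. Since $N(t)^2\le\sup_{s\ge t}sf(s)^2$, we again obtain (4.12).

*End of the proof.* Let $t_*$ be the infimum of those $t\in I$ for which $w$ and $a\Phi$ vanish on $[t,\infty)$, with $t_*=\infty$ if there is none. The integral in (4.12) can be stopped at $t_*$.

Suppose that $t_*>T$. Choose $t\in[T,t_*)$ such that $C\int_t^{t_*}s^{-1-\delta}ds\le1/4$, where $C$ is the constant in (4.12). This choice does not depend on $\Lambda$. Gronwall's inequality gives
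$$N(t)^2\le Ce^{-\Lambda/2}e^{\Lambda/4}.$$
Let $\Lambda\to\infty$, using $N_1\le N_R$ in case (a). It follows that $w$ and $a\Phi$ vanish on $[t,\infty)$, contrary to the definition of $t_*$.

Hence $w=0$ and $au_1=0$ in $I$. Then $J=0$ by (2.5), and $a=0$ by (3.6). ∎

**Proof of Proposition 1.2.** Write
$$u(t,x)=(it)^{-3/2}e^{ix^2/2t}\phi(t,x/t),$$
where $\phi(t)$ is the Fourier transform of $e^{ix^2/2t}\tilde u(t)$. By (1.4), $\|\phi\|_{H^3}+\|v\phi\|_{H^2}\le Ct^\theta$, the norms being taken in the variable $v$. The operator $x+it\nabla$ acts on $\phi$ as $i\nabla_v$. Sobolev's inequalities therefore give
$$\|\langle v\rangle u\|_r\le Ct^{\theta-3/2+3/r}\quad(2\le r\le\infty),$$
$$\|\nabla u\|_\infty\le Ct^{\theta-3/2},\qquad \|\langle v\rangle(x+it\nabla)u\|_2\le Ct^\theta.$$
Furthermore,
$$t\|\langle v\rangle Au\|_2\le t\|A_0\|_\infty\|\langle v\rangle u\|_2+t\|A-A_0\|_6\|\langle v\rangle u\|_3\le Ct^{3\theta}.$$
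This proves (1.6) with $\gamma=3\theta$.

The current is
$$\mathrm{Im}\,\bar u\nabla_Au=t^{-3}\big(v|\phi|^2+t^{-1}\mathrm{Im}\,\bar\phi\nabla_v\phi\big)-A_0|u|^2-(A-A_0)|u|^2.$$
The first two terms are $O(t^{2\theta-3/2})$ in $H^1$. The $H^1$ norm of the last one is at most
$$C\|\nabla(A-A_0)\|_2\Big(\big\||u|^2\big\|_{W^{1,3}}+\|u\|_\infty^2\Big)\le Ct^{4\theta-5/2}.$$
From (1.3) we deduce $\|\partial(A-A_0)\|_{H^1}\le Ct^{2\theta-1/2}$. Thus $A-A_0$ satisfies (1.7), and $A$ is bounded in $I\times\mathbb R^3$. This proves (1.5) with $\mu=\theta$.

Since $u\in L^\infty_{loc}(I,H^1)$, equation (1.1) gives $u\in C(I,L^2)$, and $(u,A)$ is a weak solution. Finally $\gamma+\mu=4\theta<1/2$, so the last assertion follows from Proposition 1.1 (a). ∎

We finish with the application to the modified wave operator, for which we use the existence theorem of [2] in the form of Proposition 4.4 of [4]. Let $\hat u_+\in H^5$ and $\xi\hat u_+\in H^4$, with $\hat u_+$ supported away from the unit sphere. Let the Cauchy data of $A_0$ satisfy the regularity and decay conditions (A4), (A5) of [4]; they imply the bounds on $A_0$ listed after (1.3). The theorem provides an explicit asymptotic form $u_a$ and a solution $(u_1,A_1)$ of (1.1), (1.3) in some $I=[T,\infty)$. That solution satisfies (1.4) with $L(t)=(1+\ln t)^3$, and
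$$\|(u_1-u_a)(t)\|_{H^1}\le Ct^{-2}(1+\ln t)^4.\tag{4.14}$$

**Proposition 4.1.** *With these data, let $(u,A)$ be a weak solution in $I$ such that $A-A_0$ satisfies (1.7). Assume either that (1.6) holds for some $\gamma<1/2$ and $\liminf_{t\to\infty}\|u-u_a\|_2=0$, or that $\|u-u_a\|_{H^1}\le Ct^{-\lambda}$ for some $\lambda>1/4$. Then $(u,A)=(u_1,A_1)$.*

**Proof.** Proposition 1.2 applies to $(u_1,A_1)$ for every small $\theta>0$. Hence that solution satisfies (1.5), (1.6) with arbitrarily small positive exponents, and $A-A_1$ satisfies (1.7). By (4.14), Proposition 1.1 (a) applies under the first assumption, and Proposition 1.1 (b) under the second. ∎
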